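\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\MLS}{\operatorname{MLS}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\WF}{\operatorname{WF}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of magnetic MLS rigidity]{A short proof of marked length spectrum rigidity for Anosov magnetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assenza, de Simoi, Marshall Reber and Terek proved that an Anosov magnetic system on a closed oriented surface is determined up to isotopy by its marked length spectrum, its area, and the cohomology class of its magnetic form. We give a short proof. The conformal class is recovered by extending the uniformizing map of the universal cover to a first integral of the flow, without Torelli's theorem or finite covers. Stokes' theorem and the Cauchy--Schwarz inequality then give the conformal factor and the magnetic intensity together.
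\end{abstract}
\maketitle

\section{Introduction}

Fix a connected, oriented surface $M$, compact and without boundary. A flow $\varphi^t$ with generator $F$ on the unit tangent bundle $S_gM$ of a smooth metric $g$ is \emph{Anosov} if there is an invariant splitting
\[ TS_gM=E^+\oplus\R F\oplus E^- \]
such that $d\varphi^{\mp t}$ contracts $E^\pm$ at a uniform exponential rate as $t\to+\infty$. When the geodesic flow is Anosov, each non-trivial free homotopy class contains exactly one closed geodesic. The lengths of these geodesics, indexed by their classes, form the \emph{marked length spectrum}. Burns and Katok \cite{BK} asked whether it determines a negatively curved metric. For surfaces, Croke \cite{Croke} and Otal \cite{Otal} showed that it does, and Guillarmou, Lefeuvre and Paternain \cite{GLP} extended the result to all Anosov metrics.

The same question can be asked for a charged particle. A \emph{magnetic system} $(g,b)$ consists of a metric and a smooth real function on $M$. Write $\Omega_g$ for the area form and $i$ for the positive rotation by a right angle. The unit speed solutions of
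\[ \frac{\mathrm D\dot\gamma}{\mathrm dt}=b(\gamma)\,i\dot\gamma \]
define the \emph{magnetic flow} on $S_gM$, and the system is called Anosov when this flow is. In that case there is again exactly one closed trajectory in each non-trivial free homotopy class, and $\MLS(g,b)$ denotes the function that records their lengths. Our purpose is to give a simpler proof of the following theorem of Assenza, de Simoi, Marshall Reber and Terek.

\begin{thm}[{\cite[Theorem 1.3]{ADMT}}]\label{thm:main1}
If two Anosov magnetic systems $(g_1,b_1)$ and $(g_2,b_2)$ on $M$ satisfy
\[ \MLS(g_1,b_1)=\MLS(g_2,b_2),\quad \Area(g_1)=\Area(g_2),\quad [b_1\Omega_{g_1}]=[b_2\Omega_{g_2}], \]
then $f^*g_2=g_1$ and $f^*b_2=b_1$ for some diffeomorphism $f$ of $M$ isotopic to the identity.
\end{thm}

We begin as \cite{ADMT} does. General results on Anosov flows turn the first hypothesis into a smooth conjugacy (Theorem~\ref{thm:conjugacy}), and the second hypothesis makes this conjugacy volume preserving (Lemma~\ref{lem:volume}). What remains is the following geometric statement, which is \cite[Theorem 1.4]{ADMT}.

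\begin{thm}\label{thm:main2}
The conclusion of Theorem~\ref{thm:main1} holds whenever $[b_1\Omega_{g_1}]=[b_2\Omega_{g_2}]$ and the two Anosov magnetic flows are conjugate by a smooth diffeomorphism that is homotopic to the identity and preserves the Liouville forms.
\end{thm}

The existing proof has two parts. The conformal class is obtained by quoting a theorem of Echevarr\'ia Cuesta \cite{EC}. Following \cite{GLP}, he recovers the period matrix through a pairing formula for invariant distributions, applies Torelli's theorem, and repeats the argument on finite covers to control the isotopy class. The conformal case is then treated in \cite{ADMT} by adapting an argument of Katok \cite{Katok}. This uses the minimizing property of closed trajectories, the ergodic theorem and the density of null-homologous orbits to find the metric. It then uses a Livshits theorem for inequalities and the injectivity of an X-ray transform to find the intensity. A similar scheme is applied to the action spectrum in \cite{BMR}.

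We replace both parts. For the first, let $p$ be a $g_1$-holomorphic map of the universal cover onto the unit disc. Since the disc has finite area, $dp$ is square integrable, and a single $L^2$ estimate extends $p$ to a first integral with no negative Fourier modes along the fibers. We move this first integral by the conjugacy and average it over the fibers of $g_2$. The same estimate shows that the average $q$ is $g_2$-holomorphic. It has the same boundary values as $p$, and $q^{-1}\circ p$ descends to the required map $f$. For the second part, we slide the conjugacy along weak stable leaves until it becomes a map $k$ that fixes base points. By Stokes' theorem the mean of $g_2(k(v),v)$ is $1$. The equality case of the Cauchy--Schwarz inequality then gives $g_1=g_2$ and $k=\mathrm{id}$, and $b_1=b_2$ follows at once.

Apart from textbook material, the proof of Theorem~\ref{thm:main2} quotes only the standard properties of Anosov magnetic flows listed in Theorem~\ref{thm:weak}. With $b_1=b_2=0$, the argument also proves the main theorem of \cite{GLP}; see Remark~\ref{rem:geodesic}.

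Several ideas come from earlier work. Pestov and Uhlmann \cite{PU} recovered the conformal class of a simple surface from the boundary values of holomorphic functions, and \cite{DPSU} did the same for magnetic systems. We carry out their plan at the circle at infinity. The identity behind Lemma~\ref{lem:pestov} is the magnetic Pestov identity of Dairbekov and Paternain \cite{DP05}. The construction of invariant distributions by duality is due to Paternain, Salo and Uhlmann \cite{PSU}, and to Ainsworth \cite{Ainsworth} for magnetic flows. The wavefront set argument showing that a conjugacy preserves fiberwise holomorphic invariant distributions is from \cite{GLP}; see also \cite{BLP,EC}. The final comparison of length and area is that of \cite{Katok}, and Lemma~\ref{lem:stokes} is related to the description of geodesic stretch by Busemann functions \cite{CF,GKL}. To our knowledge, the new points are the application of these tools to the uniformizing map and the treatment of the conformal case by Lemma~\ref{lem:stokes}.

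\section{Preliminaries}

Let $(g,b)$ be an Anosov magnetic system. We write $SM=S_gM$, and $\pi$ for every projection to the base. Let $X$ generate the geodesic flow, let $V$ generate the rotation of the fibers, and put $H=[V,X]$. Then $[V,H]=-X$ and $[X,H]=KV$, where $K$ is the Gaussian curvature. The magnetic flow is generated by $F=X+bV$, so
\begin{equation}\label{eq:brackets}
[V,F]=H,\qquad [V,H]=-F+bV,\qquad [F,H]=-bF+\K V,
\end{equation}
where $\K=K-Hb+b^2$. Let $(\alpha,\beta,\psi)$ be the coframe dual to $(X,H,V)$. Thus $\alpha_v(\cdot)=g(v,d\pi(\cdot))$, $d\alpha=\psi\wedge\beta$ and $d\psi=-\pi^*(K\Omega_g)$. The \emph{Liouville form} $\mu=\alpha\wedge\beta\wedge\psi$ has total mass $2\pi\Area(g)$ and is preserved by $F$ and $V$. Set
\begin{equation}\label{eq:omega}
\omega\coloneqq\iota_F\mu=-d\alpha+\pi^*(b\Omega_g).
\end{equation}
Then $\lambda\wedge\omega=\lambda(F)\mu$ for every $1$-form $\lambda$.

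When two systems are present, their objects carry an index $j\in\{1,2\}$, and $S_jU$ is the unit tangent bundle of $g_j$ over a set $U$. A map $S_1M\to S_2M$ is \emph{homotopic to the identity} if it is homotopic to the rescaling of the fibers. We quote two results from the theory of Anosov flows.

\begin{thm}\label{thm:weak}
If $(g,b)$ is Anosov, then $M$ has genus at least two \cite{Ghys}. The weak bundles $\E^\pm=\R F\oplus E^\pm$ are of class $C^1$ \cite{HK}, are tangent to foliations, and are everywhere transverse to $V$ \cite[Lemma 4.1]{DP07}.
\end{thm}

\begin{thm}\label{thm:conjugacy}
If two Anosov magnetic systems on $M$ have the same marked length spectrum, then there is a $C^\infty$ diffeomorphism $h:S_1M\to S_2M$, homotopic to the identity, with $h\circ\varphi_1^t=\varphi_2^t\circ h$.
\end{thm}

In Theorem~\ref{thm:conjugacy}, an orbit equivalence is provided by \cite[Theorem A]{Ghys}, and Livshits' theorem \cite{Livshits} turns it into a conjugacy. By \cite[Theorem 1.1]{GRH}, a conjugacy between smooth volume-preserving Anosov flows in dimension three is smooth unless the flows are suspensions, which the topology of $SM$ excludes.

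Since $\int_MK\Omega_g\ne0$, the form $b\Omega_g$ is cohomologous to a multiple of $K\Omega_g$. The pullback of the latter is exact, so \emph{$\omega$ is exact}.

\begin{lem}\label{lem:volume}
A smooth conjugacy $h$ that is homotopic to the identity satisfies $h^*\mu_2=J\mu_1$ and $h^*\omega_2=J\omega_1$, where $J=\Area(g_2)/\Area(g_1)$.
\end{lem}

\begin{proof}
Define a function $J$ by $h^*\mu_2=J\mu_1$. It is invariant under the flow. Hence $dJ$ is invariant and bounded, so it vanishes on $E^\pm_1$ as well as on $F_1$, and $J$ is constant. Its value is found by integrating, since $h$ has degree one. Now contract with $F_1$.
\end{proof}

\begin{rem}\label{rem:geodesic}
If $b_1=b_2=0$, then $h^*\alpha_2-J\alpha_1$ is closed. Its product with the exact form $\omega_1$ is $(1-J)\mu_1$ and has integral zero. So in this case the areas agree automatically.
\end{rem}

We now pass to the universal cover $\Mt$, with deck group $\Gamma$, and use the same letters for lifted objects. A distribution $u$ on $S\Mt$ is the sum of its \emph{modes} $u_n$, $n\in\mathbb Z$, where $Vu_n=inu_n$. The operators $\eta_\pm=\frac12(X\mp iH)$ shift modes by $\pm1$, so
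\begin{equation}\label{eq:modes}
(Fu)_n=\eta_+u_{n-1}+inb\,u_n+\eta_-u_{n+1}.
\end{equation}
We identify the mode $u_0$ with a function on $\Mt$. For a function $q$ on $\Mt$ we have $2\eta_-q=dq(v)+i\,dq(iv)$, which vanishes exactly when $q$ is holomorphic. Let $Q$ be the projection onto the modes $|n|\ge2$. Unmarked norms and inner products are those of $L^2(S\Mt,\mu)$.

\begin{lem}\label{lem:pestov}
There is a constant $C$ such that
\[ \|Vu\|\le C\,\|VQFu\| \]
for every smooth function $u$ on $S\Mt$ with $u$, $Vu$, $Fu$ and $VFu$ in $L^2$.
\end{lem}

\begin{proof}
Multiplying by cutoff functions on $\Mt$ with uniformly bounded gradients, we may assume that $u$ has compact support. By \eqref{eq:brackets} and $Vb=0$,
\[ FV^2F-VF^2V=V[F,H]+[V,H]F=V\K V-F^2. \]
Apply this to $u$ and pair with $u$. As $F$ and $V$ are skew-symmetric,
\begin{equation}\label{eq:pestov}
\|FVu\|^2-(\K Vu,Vu)=\|VFu\|^2-\|Fu\|^2=\sum_n(n^2-1)\|(Fu)_n\|^2.
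\end{equation}
The right side is at most $\|VQFu\|^2$.

By Theorem~\ref{thm:weak}, $\E^\pm$ is spanned by $F$ and $H+r_\pm V$, where $r_+$ and $r_-$ are $C^1$ functions on $SM$ that are nowhere equal. For $r=r_\pm$,
\[ [F,H+rV]=-bF-r(H+rV)+(Fr+r^2+\K)V, \]
so the invariance of $\E^\pm$ gives $Fr+r^2+\K=0$. An integration by parts now shows that the left side of \eqref{eq:pestov} equals $\|(F-r)Vu\|^2$. The triangle inequality yields $\|(r_+-r_-)Vu\|\le2\|VQFu\|$, and $|r_+-r_-|$ is bounded below because $SM$ is compact.
\end{proof}

Finally, we need the definition of the wavefront set $\WF$ and its first properties \cite[\S\S8.1--8.3]{Hormander}. It is natural under diffeomorphisms, and if $Fu=0$ then $\xi(F)=0$ for all $\xi\in\WF(u)$. Write $Pu=\sum_{n\le0}u_n$.

\begin{lem}\label{lem:wf}
Let $u$ be a distribution on $SU$, where $U\subset\Mt$ is open.
\begin{enumerate}
\item If $u$ has no negative modes, then $\xi(V)\ge0$ for all $\xi\in\WF(u)$.
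\item If $\xi(V)>0$ for all $\xi\in\WF(u)$, then $Pu$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are local on the base. We may therefore take $u$ compactly supported in $\R^2\times S^1$, with $V=\partial_\theta$. Its Fourier transform $\hat u(y,n)$, for $(y,n)\in\R^2\times\mathbb Z$, grows at most polynomially. Let $\chi(\theta)$ be a smooth function supported in an arc, and regard $\chi u$ as a distribution on $\R^3$.

In case (1), $\widehat{\chi u}(y,s)=\frac1{2\pi}\sum_{n\ge0}\hat\chi(s-n)\hat u(y,n)$. This decays rapidly on every cone $s\le-\epsilon|y|$, which is the claim. In case (2), $\widehat{\chi u}$ decays rapidly on the half-space $s\le0$ by \cite[Proposition 8.1.3]{Hormander}. Summing over a partition of unity of $S^1$, we find that $\hat u(y,n)$ decays rapidly for $n\le0$. So $Pu$ is smooth.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}

In this section $(g_1,b_1)$ and $(g_2,b_2)$ are Anosov, and $h:S_1M\to S_2M$ is a smooth conjugacy homotopic to the identity. We prove two statements. The first is contained in \cite[Theorem 1.1]{EC}, and the second corresponds to \cite[Theorem 3.1]{ADMT}.

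\begin{thm}\label{thm:class}
There is a diffeomorphism $f$ of $M$, isotopic to the identity, such that $f^*g_2$ is conformal to $g_1$.
\end{thm}

\begin{thm}\label{thm:conformal}
If $g_2$ is conformal to $g_1$, $\Area(g_1)=\Area(g_2)$ and $[b_1\Omega_{g_1}]=[b_2\Omega_{g_2}]$, then $g_1=g_2$ and $b_1=b_2$.
\end{thm}

Together they give Theorem~\ref{thm:main2}, and hence Theorem~\ref{thm:main1}. Indeed, since $f$ is isotopic to the identity, the system $(f^*g_2,f^*b_2)$ has the same area and cohomology class as $(g_2,b_2)$, and Theorem~\ref{thm:conformal} applies to it with the conjugacy $(df)^{-1}\circ h$.

Lifting the homotopy gives a lift $h:S_1\Mt\to S_2\Mt$ that commutes with $\Gamma$ and is homotopic to the identity. By uniformization, there is a $g_1$-biholomorphism $p:\Mt\to\D$ onto the unit disc. For $\sigma\in\Gamma$ we have $p\circ\sigma=m_\sigma\circ p$, where $m_\sigma$ is a M\"obius automorphism of $\D$. We first extend $p$ to a first integral.

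\begin{lem}\label{lem:integral}
There is $w\in L^2(S_1\Mt)$, having only modes $n\ge2$, such that $W=p-V_1w$ satisfies $F_1W=0$.
\end{lem}

\begin{proof}
We omit the index $1$. The function $Fp=dp(v)$ has only the mode $1$. The Jacobian of $p$ is $|dp(v)|^2$, so $\|Fp\|^2$ is $2\pi$ times the Euclidean area of $\D$, which is finite. For $u\in C_c^\infty(S\Mt)$, Lemma~\ref{lem:pestov} gives
\[ |(u,Fp)|\le\|u_1\|\,\|Fp\|\le\|Vu\|\,\|Fp\|\le C\|VQFu\|, \]
where $u_1$ is the first mode of $u$. So $VQFu\mapsto(u,Fp)$ is a well-defined bounded functional on a subspace of $QL^2$. By the Riesz representation theorem, there is $w\in QL^2$ with $(u,Fp)=(VFu,w)$ for all such $u$. That is, $FVw=Fp$. By \eqref{eq:modes}, the modes $n\le-2$ of $w$ contribute only to the negative modes of $FVw$, and the modes $n\ge2$ only to the positive ones. We may therefore discard the former.
\end{proof}

To move $W$ by the conjugacy, we compare the two vertical directions.

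\begin{lem}\label{lem:cone}
There is $T>0$ such that, at every point and modulo $F_1$, the vectors $(\varphi_1^{T})_*V_1$ and $(\varphi_1^{-T})_*V_1$ are independent, and $(h^{-1})_*V_2$ is a combination of them with positive coefficients.
\end{lem}

\begin{proof}
The bundle $\E_2^\pm$ is a flat connection on the circle bundle $S_2\Mt$. Parallel transport to a fixed fiber defines a $C^1$ map $\Theta^\pm:S_2\Mt\to S^1$ with $\ker d\Theta^\pm=\E_2^\pm$ and $d\Theta^\pm(V_2)>0$. Restrict $\Theta^\pm\circ h$ to a fiber of $S_1\Mt$. This is an immersion, because $h_*\E_1^\pm=\E_2^\pm$. It has degree one, because $h$ is homotopic to the identity. Its derivative is therefore positive, so $h_*V_1$ and $V_2$ lie on the same side of $\E^\pm_2$.

Work modulo $F_1$ on the compact manifold $S_1M$. Write $V_1=e^++e^-$, where $e^\pm$ is a nowhere vanishing section of $E_1^\pm$. We have just shown that $(h^{-1})_*V_2=a^+e^++a^-e^-$ with continuous $a^\pm>0$. Also $(\varphi_1^t)_*V_1=\lambda_t^+e^++\lambda_t^-e^-$ with $\lambda_t^\pm>0$. By the Anosov property, $\lambda^+_t/\lambda^-_t$ tends uniformly to $\infty$ as $t\to+\infty$ and to $0$ as $t\to-\infty$. It suffices to take $T$ so large that
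\[ \lambda^+_{-T}/\lambda^-_{-T}<a^+/a^-<\lambda^+_T/\lambda^-_T. \qedhere \]
\end{proof}

Fix a disc $B=\{|p|<R\}$, with $R<1$, whose $\Gamma$-translates cover $\Mt$. Fix a larger disc $B'=\{|p|<R'\}$, with $R'<1$, such that $S_1B'$ contains $\varphi_1^t(h^{-1}(S_2\overline B))$ for all $|t|\le T$. In what follows, $C^2$ norms are taken in the $\Gamma$-invariant frame $(X_2,H_2,V_2)$, the projection $P$ refers to the modes of $g_2$, and $\mathsf H^{-1}$ is the dual of the Sobolev space $\mathsf H^1_0$.

\begin{lem}\label{lem:transfer}
Suppose that $Y\in\mathsf H^{-1}(S_1B')$ has no negative modes and $F_1Y=0$. Then $P(Y\circ h^{-1})$ is smooth on $S_2B$, and
\[ \|P(Y\circ h^{-1})\|_{C^2(S_2B)}\le C\|Y\|_{\mathsf H^{-1}(S_1B')} \]
with $C$ independent of $Y$.
\end{lem}

\begin{proof}
The inclusion that defines $B'$ still holds with $\overline B$ replaced by a small open neighborhood $U$ of it. Let $\xi\in\WF(Y)$ be based at a point of $h^{-1}(S_2U)$. Then $\xi(F_1)=0$. Near that point, $Y=Y\circ\varphi_1^{\pm T}$, so Lemma~\ref{lem:wf}(1) gives $\xi((\varphi_1^{\pm T})_*V_1)\ge0$. As $\xi\ne0$, Lemma~\ref{lem:cone} shows that these two numbers are not both zero and that $\xi((h^{-1})_*V_2)>0$. By Lemma~\ref{lem:wf}(2), $P(Y\circ h^{-1})$ is smooth on $S_2U$. In particular it has finite $C^2$ norm on $S_2B$.

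The admissible $Y$ form a closed subspace of $\mathsf H^{-1}(S_1B')$, and $Y\mapsto P(Y\circ h^{-1})$ is continuous as a map into distributions. The estimate follows from the closed graph theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Take $W=p-V_1w$ from Lemma~\ref{lem:integral} and put
\[ Z=W\circ h^{-1},\qquad q=Z_0,\qquad u=\sum_{n<0}Z_n. \]
Then $F_2Z=0$. Lemma~\ref{lem:transfer}, applied to the translates $W\circ\sigma$, shows that $q$ and $u$ are smooth.

We first control them at infinity. For $\sigma\in\Gamma$, let
\[ \epsilon_\sigma=\operatorname{diam}p(\sigma B')+\|w\|_{L^2(S_1(\sigma B'))}, \]
where the diameter is Euclidean. On the disc $|z|<R'$, the ratio $\sup|m'|/\inf|m'|$ is bounded uniformly over all automorphisms $m$ of $\D$. Hence the squared diameter of $p(\sigma B')=m_\sigma(p(B'))$ is at most a constant times its Euclidean area. The sets $\sigma B'$ have bounded overlap, $\D$ has finite area, and $w\in L^2$. Therefore $\sum_\sigma\epsilon_\sigma^2<\infty$.

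Apply Lemma~\ref{lem:transfer} to $Y=W\circ\sigma-m_\sigma(0)$, whose $\mathsf H^{-1}$ norm is at most $C\epsilon_\sigma$. It shows that $u+q-m_\sigma(0)$ has $C^2$ norm at most $C\epsilon_\sigma$ on $S_2(\sigma B)$. Averaging over the fibers separates $q-m_\sigma(0)$ from $u$, and $|p-m_\sigma(0)|\le\epsilon_\sigma$ on $\sigma B$. Thus
\begin{equation}\label{eq:decay}
\|u\|_{C^2(S_2(\sigma B))}+\sup_{\sigma B}|q-p|\le C\epsilon_\sigma,
\end{equation}
with $C$ independent of $\sigma$. It follows that $u$ and its derivatives up to order two are in $L^2$, and that $q-p\to0$ at infinity.

Next we show that $q$ is $g_2$-holomorphic. By \eqref{eq:modes}, the left side of
\[ F_2u=-F_2(Z-u) \]
has only modes $n\le0$, and the right side has only modes $n\ge-1$. So $QF_2u=0$. Lemma~\ref{lem:pestov} gives $V_2u=0$, that is, $u=0$. The mode $-1$ of the equation $F_2Z=0$ now reads $\eta_-q=0$.

It remains to see that $q$ is a uniformizing map with the same monodromy as $p$. Since $q-p\to0$ at infinity, $q$ is not constant and $|q|\to1$ at infinity. By the maximum principle, $q$ maps into $\D$. The maps $(1-s)p+sq$, for $0\le s\le1$, form a proper homotopy of maps $\Mt\to\D$. So $q$ is a proper holomorphic map of degree one, and hence a biholomorphism. For $\sigma\in\Gamma$, the $g_2$-holomorphic function
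\[ q\circ\sigma-m_\sigma\circ q=(q-p)\circ\sigma+(m_\sigma\circ p-m_\sigma\circ q) \]
tends to zero at infinity, because $m_\sigma$ is uniformly continuous on $\D$. It therefore vanishes.

Thus $q^{-1}\circ p$ commutes with $\Gamma$. It descends to a conformal diffeomorphism $f:(M,g_1)\to(M,g_2)$ that is homotopic to the identity. On a closed surface of genus at least two, such a diffeomorphism is isotopic to the identity \cite[\S1.4]{FM}.
\end{proof}

For the second theorem we return to the compact surface. The next lemma does not require the metrics to be conformal.

\begin{lem}\label{lem:stokes}
Suppose that $\Area(g_1)=\Area(g_2)$ and $[b_1\Omega_{g_1}]=[b_2\Omega_{g_2}]$. Then there is a $C^1$ map $k:S_1M\to S_2M$ such that $\pi\circ k=\pi$, $dk(F_1)\in\E_2^-$, and
\begin{equation}\label{eq:mean}
\int_{S_1M}\bigl(1-g_2(k(v),v)\bigr)\,\mu_1=0.
\end{equation}
\end{lem}

\begin{proof}
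Choose a smooth homotopy $c_s:S_1M\to M$ from $c_0=\pi\circ h$ to $c_1=\pi$. Let $s\mapsto G(s,v)$ be the lift of the path $s\mapsto c_s(v)$ that starts at $h(v)$ and is tangent to $\E_2^-$. Since $\E_2^-$ is $C^1$ and transverse to the compact fibers, this defines a $C^1$ map $G:[0,1]\times S_1M\to S_2M$. Put $k=G(1,\cdot)$, so that $\pi\circ k=\pi$.

The conjugacy sends each orbit into one leaf of $\E_2^-$, and the lifted paths stay in that leaf. Hence both $\partial_sG$ and $dG(F_1)$ lie in $\E_2^-$. The form $\omega_2$ vanishes on this plane, because the plane contains $F_2$. Since $\partial_s$ and $F_1$ lie in the kernel of $\omega_1$, it follows that $G^*\omega_2\wedge\omega_1=0$ on $[0,1]\times S_1M$.

Write $\omega_1=d\tau$. We apply Stokes' theorem twice; both applications extend from smooth maps to $C^1$ maps by approximation. First, since $h^*\omega_2=\omega_1$ by Lemma~\ref{lem:volume},
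\[ \int_{S_1M}(k^*\omega_2-\omega_1)\wedge\tau=\int_{[0,1]\times S_1M}G^*\omega_2\wedge\omega_1=0. \]
Second, write $b_2\Omega_{g_2}-b_1\Omega_{g_1}=d\zeta$. By \eqref{eq:omega} and $\pi\circ k=\pi$, we have $k^*\omega_2-\omega_1=d\alpha_1-k^*d\alpha_2+\pi^*d\zeta$. Moving the derivative onto $\tau$ gives
\[ 0=\int_{S_1M}(\alpha_1-k^*\alpha_2+\pi^*\zeta)\wedge\omega_1=\int_{S_1M}\bigl(1-g_2(k(v),v)+\zeta(v)\bigr)\,\mu_1. \]
The term $\zeta(v)$ is odd in $v$, so its integral is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Write $g_2=\rho^2g_1$ with $\rho>0$, and let $A$ be the common area. For $v\in S_1M$ we have $g_2(k(v),v)\le|v|_{g_2}=\rho$. By \eqref{eq:mean} and the Cauchy--Schwarz inequality,
\[ A\le\int_M\rho\,\Omega_{g_1}\le A^{1/2}\Bigl(\int_M\rho^2\,\Omega_{g_1}\Bigr)^{1/2}=A. \]
Equality in the second step forces $\rho\equiv1$, so $g_1=g_2$. Equality in the first then forces $k(v)=v$ for all $v$. Consequently $F_1=dk(F_1)$ lies in $\E_2^-$, and so does $F_1-F_2=(b_1-b_2)V$. Since $V$ is transverse to $\E_2^-$, we conclude that $b_1=b_2$.
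\end{proof}

\section{Examples}

The objects in the proof are explicit in constant curvature. This section is an illustration and is not used above. Let $g$ be hyperbolic, identify $\Mt$ with $\D$ so that $p(z)=z$, and let $b=\sin\vartheta$ be constant, with $|\vartheta|<\pi/2$.

The trajectories are circular arcs. The one through $z$ with Euclidean direction $\nu\in S^1$ has forward and backward endpoints
\[ x^+=\frac{z+e^{i\vartheta}\nu}{1+\bar ze^{i\vartheta}\nu},\qquad x^-=\frac{z-e^{-i\vartheta}\nu}{1-\bar ze^{-i\vartheta}\nu}. \]
Both are first integrals, and both extend holomorphically to $|\nu|<1$. In Lemma~\ref{lem:integral} one can take
\[ W=\frac{e^{-i\vartheta}x^++e^{i\vartheta}x^-}{2\cos\vartheta}=z+O(\nu^2). \]

Now compare $(g,b)$ with $(g,-b)$ for $b\ne0$. These systems have the same marked length spectrum and area, but opposite cohomology classes \cite{Paternain,ADMT}. Theorem~\ref{thm:class} applies, with $f=\mathrm{id}$. The map $k$ built in Lemma~\ref{lem:stokes} preserves base points and forward endpoints, so $k(v)=e^{2i\vartheta}v$. Then $g(k(v),v)=\cos2\vartheta<1$, and \eqref{eq:mean} fails. The cohomological hypothesis is therefore needed in that lemma, which is the only step that uses it.

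\end{document}
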